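\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{|\nabla|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The stochastic Zakharov system via It\^o's formula]
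{The stochastic Zakharov system in dimension $d\ge4$: Well-posedness and
scattering by It\^o's formula and Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of both main theorems of Spitz, Zhang and Zhao on the
stochastic Zakharov system in dimensions $d\ge4$. The first is local
well-posedness in the sharp deterministic range of $H^s\times H^l$, with a
blow-up alternative at the endpoint regularity. The second is scattering with
high probability under strong non-conservative noise. We work in Strichartz
spaces of It\^o processes, and both theorems rest on two bilinear estimates,
each proved by one application of It\^o's product rule. No Fourier restriction,
local smoothing or maximal function spaces are used, and no fractional time
regularity of the noise. The proof also extends the scattering theorem from
$s>l-\frac12$ to the whole well-posedness range.
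\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic Zakharov system on $\R^d$, $d\ge4$,
\begin{equation}\label{Z}
\left\{\begin{aligned}
 i\dd X+\Delta X\dd t&=\Re(Y)X\dd t-i\mu X\dd t+iX\dd W_1,\\
 i\dd Y+\D Y\dd t&=-\D|X|^2\dd t+\dd W_2,\\
 (X(0),Y(0))&=(X_0,Y_0)\in H^s\times H^l .
\end{aligned}\right.
\end{equation}
Without noise it is Zakharov's model for Langmuir waves \cite{Za}. Candy, Herr
and Nakanishi \cite{CHN} found the exact set of $(s,l)$ for which that model has
an analytic local flow. Herr, R\"ockner, Spitz and Zhang solved the stochastic
system in the energy space for $d=3$ \cite{HRSZ3} and $d=4$ \cite{HRSZ4}.
Spitz, Zhang and Zhao \cite{SZZ} then proved local well-posedness in the whole
range of \cite{CHN}. They also proved, in the part $s>l-\frac12$ of that range,
that strong non-conservative noise makes large solutions scatter with high
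probability.

We reprove these two theorems. The only dispersive estimates we quote are the
Strichartz estimates for the free Schr\"odinger equation and the decay of smooth
free waves. No estimate from \cite{CHN,HRSZ3,HRSZ4,SZZ} is used.

\subsection{Formulation of main results}

Let $\beta^{(j)}_k$ be independent real Brownian motions on a stochastic basis
$(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ satisfying the usual conditions, and
let
\[
 W_1=\sum_k i\phi^{(1)}_k\beta^{(1)}_k,\qquad
 W_2=\sum_k\phi^{(2)}_k\beta^{(2)}_k,\qquad
 \mu=\frac12\sum_k|\phi^{(1)}_k|^2 .
\]

\smallskip\noindent\textbf{Hypothesis (H).}
The $\phi_k^{(2)}$ are real-valued, and for some $\varrho\ge s$ with
$\varrho>\frac d2$,
\[
 \sum_k\|\phi_k^{(1)}\|_{\C+H^\varrho}^2+\sum_k\|\phi_k^{(2)}\|_{H^{s+1}}^2<\infty .
\]
Here $\C+H^\varrho$ consists of the sums of a constant and an $H^\varrho$
function.

\begin{definition}
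Let $\tau$ be a bounded stopping time. A solution on $[0,\tau]$ is an adapted
process $(X,Y)\in C([0,\tau];H^s\times H^l)$ such that almost surely, for
$t\le\tau$,
\begin{align*}
 X(t)&=X_0+\int_0^t(i\Delta X-i\Re(Y)X-\mu X)\dd t'+\int_0^tX\dd W_1,\\
 Y(t)&=Y_0+\int_0^ti\D(Y+|X|^2)\dd t'-iW_2(t).
\end{align*}
A solution on $[0,\tau^*)$ is a solution on $[0,\tau]$ for every bounded
stopping time $\tau<\tau^*$.
\end{definition}

The two nonlinear terms are integrated in $H^{-d}$. All other terms lie in
$H^{s-2}\times H^{l-1}$, so the identities hold in that space.

\smallskip\noindent\textbf{I. Local well-posedness and blow-up alternative.}
Put $s_0=\frac{d-3}2$, $l_0=\frac{d-4}2$, $2^*=\frac{2d}{d-2}$ and
$2_*=\frac{2d}{d+2}$. The range of \cite{CHN,SZZ} can be written as
\begin{equation}\label{range}
 l\ge l_0,\qquad l-1\le s\le l+2,\qquad l\le 2s-l_0-1,\qquad
 (s,l)\ne(\tfrac d2,\tfrac d2-2),\ (\tfrac d2,\tfrac d2+1).
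\end{equation}
Its lowest point is $(s_0,l_0)$.

\begin{theorem}[Local well-posedness and blow-up alternative]\label{thmA}
Assume $d\ge4$, \eqref{range} and (H), and let $(X_0,Y_0)\in H^s\times H^l$ be
deterministic. There are a stopping time $\tau^*>0$ and a solution
$(X,Y)\in C([0,\tau^*);H^s\times H^l)$ of \eqref{Z} with
$X\in L^2_{\rm loc}([0,\tau^*);W^{s_0,2^*})$. Any solution on an interval
$[0,\tau]$ whose first component belongs to $L^2(0,\tau;L^{2^*})$ coincides with
it. Almost surely on $\{\tau^*<\infty\}$,
\[
 \limsup_{t\uparrow\tau^*}\big(\|X(t)\|_{H^{s_0}}+\|Y(t)\|_{H^{l_0}}\big)=\infty
 \qquad\text{or}\qquad \|X\|_{L^2(0,\tau^*;W^{s_0,2^*})}=\infty .
\]
\end{theorem}

\noindent\textbf{II. Regularization by noise.}
Now let $W_2=0$ and let $(\phi^{(1)}_k)\in\ell^2(\C)$ be constants. Put
\[
 \mathbf c=(c_k)=(\Im\phi_k^{(1)}),\qquad
 \hat\mu=\frac12\sum_k\big(|\phi^{(1)}_k|^2-(\phi^{(1)}_k)^2\big),\qquad
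 z=e^{\hat\mu t-W_1(t)}X .
\]
We say that $(X,Y)$ \emph{scatters} if $\tau^*=\infty$ and
$(e^{-it\Delta}z(t),e^{-it\D}Y(t))$ converges in $H^s\times H^l$ as
$t\to\infty$.

\begin{theorem}[Global existence and scattering]\label{thmB}
Assume $d\ge4$ and \eqref{range}. For every deterministic
$(X_0,Y_0)\in H^s\times H^l$,
\[
 \PP\big((X,Y)\text{ scatters}\big)\longrightarrow1
 \qquad\text{as }\|\mathbf c\|_{\ell^2}\to\infty .
\]
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{SZZ}.
\begin{enumerate}
\item The hypothesis of \cite{SZZ} implies (H) with
$\varrho=\frac d2+2+(s-1)_+$. Its lateral integrability condition on
$\nabla\phi_k^{(1)}$ is not needed.
\item The auxiliary space in which uniqueness is asserted in \cite{SZZ} embeds
in $L^2_tL^{2^*}_x$.
\item The strip $l-1\le s\le l-\frac12$ in Theorem~\ref{thmB} is not covered by
\cite{SZZ}, and appears to be new.
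\end{enumerate}
\end{remark}

\subsection{Local well-posedness and blow-up alternative}

\subsubsection{Background}
The high-low frequency interactions in \eqref{Z} lose derivatives, but they
oscillate rapidly in time. Guo and Nakanishi \cite{GN} and Bejenaru, Guo, Herr
and Nakanishi \cite{BGHN} exploit this by a normal form transformation. For
$d=4$ that method reaches $(s_0,l_0)$ but misses part of the region $s\ge l+1$.
The full range was obtained in \cite{CHN} with Fourier restriction spaces
carrying temporal weights.

In \cite{HRSZ3,HRSZ4,SZZ} the noise is removed by passing to $e^{-W_1}X$. This
permits a pathwise analysis, but it creates a first order term
$\nabla W_1\cdot\nabla$. That term requires local smoothing norms, their
compatibility with the other norms, and a sequence of further rescalings.

\subsubsection{Idea of the proof}
We keep the noise and estimate in mean square. Our norm of an It\^o process
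\[
 \dd u=(i\Delta u+F)\dd t+\sum_kG_k\dd\beta_k
\]
consists of the Strichartz norms of $u$ and $L^2_t$ norms of $F$ and $G$.
Putting $F$ into the norm is an idea of \cite{CHN}. It lets us integrate by
parts inside the proof of a bilinear estimate, without transforming the
equation. The integrations by parts are those of \cite{GN,BGHN}, performed with
It\^o's rule, and the new terms are handled by the stochastic Strichartz estimate
of Brze\'zniak and Millet \cite{BM}. Normal forms have also been combined with
It\^o's rule by Greco, Oh, Sosoe and Wang \cite{GOSW}, for the stochastic KdV
equation.

The nonlinear problem is solved only at $(s_0,l_0)$. Higher regularity then
follows from linear theory. The region $s\ge l+1$ needs one more step, a
deterministic $H^s$ bound for the Schr\"odinger propagator with potential
$\Re Y$. Bounds of this kind are proved in \cite[Theorem 7.1]{CHN}. We obtain
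ours by differentiating the equation in time, a device used by Kato \cite{Ka}
and, for the Zakharov system, by Ozawa and Tsutsumi \cite{OT}. The resulting
error term is dual to the wave nonlinearity, so no further normal form is
needed.

\subsection{Regularization by noise}

\subsubsection{Background}
The substitution $X\mapsto z$ goes back to work on the stochastic nonlinear
Schr\"odinger equation \cite{BRZ,HRZ}. It puts a geometric Brownian motion $h$
in front of the wave nonlinearity. In \cite{HRSZ4,SZZ} the resulting expression
is estimated as a trilinear form in $(h,z,z)$, using the fractional time
regularity of $h$. In \cite{SZZ} this is done separately in three regimes and
leads to the restriction $s>l-\frac12$.

\subsubsection{Idea of the proof}
The process $h$ is a martingale, and the laws of $\sup h$ and of its total
quadratic variation do not depend on $\mathbf c$. Hence $hz$ is an It\^o process
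of the same class as $z$, with a bound uniform in $\mathbf c$. The trilinear
estimate is therefore the bilinear estimate for the pair $(hz,z)$, and no
regularity is lost.

\section{Functional framework}

\subsection{Notation and product estimates}

We write $H^r_+=W^{r,2^*}$ and $H^r_-=W^{r,2_*}$, so that
$H^{r+1}_-\subset H^r\subset H^{r-1}_+$. The $L^2$ inner product is
$\langle\cdot,\cdot\rangle$, and $\cM$ is the Hardy--Littlewood maximal operator.
Frequencies are dyadic numbers $\ge1$. The Littlewood--Paley projections
$f_\lambda=P_\lambda f$ and $f_{\le\lambda}=P_{\le\lambda}f$ have real, even
symbols with values in $[0,1]$. These are supported in $|\xi|\le2\lambda$, and
for $P_\lambda$ with $\lambda>1$ also in $|\xi|\ge\lambda/2$. For $K\ge64$ put
\[
 \Pi_K(f,g)=\sum_{\lambda\ge K}f_\lambda\,g_{\le\lambda/K},\qquad
 \cR_K(f,g)=fg-\Pi_K(f,g)-\Pi_K(g,f),\qquad \Pi=\Pi_{64}.
\]
Let $\mathfrak m(\xi_1,\xi_2)$ be smooth on
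$\Gamma=\{|\xi_1|>16,\ |\xi_1|>4|\xi_2|\}$, with
$|\partial^\alpha\mathfrak m|\lesssim|\xi_1|^{-|\alpha|}$. We denote by
$\Pi_K^{\mathfrak m}$ the bilinear multiplier whose symbol is $\mathfrak m$
times that of $\Pi_K$. The following estimates are standard, but we need their
borderline cases.

\begin{lemma}\label{prod}
Let $1<p,p_1,p_2<\infty$, $\kappa=d(\frac1{p_1}+\frac1{p_2}-\frac1p)\ge0$ and
$r\le r_1+r_2-\kappa$. The following operators map
$W^{r_1,p_1}\times W^{r_2,p_2}$ boundedly to $W^{r,p}$:
\begin{enumerate}
\item $\Pi_K^{\mathfrak m}$, with norm $\lesssim K^{r-r_1}$, if $p\le p_1$ and
$r\le r_1$, except when $(p,r,r_2)=(p_1,r_1,\kappa)$;
\item $\cR_K$, if $\frac1{p_1}+\frac1{p_2}\le1$ and $r_1+r_2\ge0$, at least one
of these two inequalities being strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1<\tilde p<\infty$, $\tilde p\le q\le\infty$, $a\ge0$ and
$a+\tilde r\ge d(\frac1{\tilde p}-\frac1q)$. Then
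\begin{equation}\label{max}
 \big\|\sup_\lambda\lambda^{-a}|g_{\le\lambda}|\big\|_{L^q}
 \lesssim\|g\|_{W^{\tilde r,\tilde p}}
 \qquad\text{unless }(q,a,\tilde r)=(\infty,0,d/\tilde p).
\end{equation}
For $q<\infty$, bound the supremum by $C\cM(\langle\nabla\rangle^{-a}g)$ and use
Sobolev's embedding. For $q=\infty$, Bernstein's inequality gives
$\|g_{\le\lambda}\|_\infty\lesssim
\sum_{\nu\le\lambda}\nu^{d/\tilde p-\tilde r}\|g\|_{W^{\tilde r,\tilde p}}$,
which suffices.

(1) Localize $\mathfrak m$ smoothly to $\lambda/3\le|\xi_1|\le3\lambda$,
$|\xi_2|\le\lambda/16$. Its kernel is then
$O(\lambda^{2d}\langle\lambda y_1\rangle^{-d-1}\langle\lambda y_2\rangle^{-d-1})$.
So the $\lambda$-th term of $\Pi_K^{\mathfrak m}(f,g)$ is
$O(\cM f_\lambda\cdot\cM g_{\le\lambda/K})$, and it has frequency $\sim\lambda$.
Put $a=r_1-r$ and $\frac1q=\frac1p-\frac1{p_1}$. The Littlewood--Paley,
H\"older and Fefferman--Stein inequalities give
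\[
 \|\Pi_K^{\mathfrak m}(f,g)\|_{W^{r,p}}\lesssim K^{-a}\|f\|_{W^{r_1,p_1}}
 \big\|\sup_\nu\nu^{-a}|g_{\le\nu}|\big\|_{L^q},
\]
and \eqref{max} applies.

(2) Put $\frac1q=1-\frac1{p_1}-\frac1{p_2}$. Only frequencies
$\lesssim_K\lambda$ of a test function $\psi$ interact with $f_\lambda$ in
$\langle\cR_K(f,g),\psi\rangle$. Hence
\[
 |\langle\cR_K(f,g),\psi\rangle|\lesssim_K\|f\|_{W^{r_1,p_1}}\|g\|_{W^{r_2,p_2}}
 \big\|\sup_\lambda\lambda^{-r_1-r_2}|\psi_{\le\lambda}|\big\|_{L^q},
\]
and \eqref{max} bounds the last factor by $\|\psi\|_{W^{-r,p'}}$.
\end{proof}

A full product is estimated by applying (1) twice and (2) once. The values of
$\kappa$ that occur most often are
\[
\begin{array}{c|c|c|c}
 \text{spaces}&H\times H\to H&H\times H_+\to H&
 H\times H_+\to H_-\ \text{ and }\ H_+\times H_+\to H\\ \hline
 \kappa&l_0+2&l_0+1&l_0
\end{array}
\]
The exception in (1) can arise only if both the high-frequency factor and the
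output are in spaces of type $H$. We also record
\begin{equation}\label{smooth}
 \|fu\|_{H^r_-}\lesssim\|f\|_{W^{|r|+1,d}}\|u\|_{H^r},
\end{equation}
and recall that the algebra $\C+H^\varrho$, which contains $\mu$, acts by
multiplication on $H^r$ for $0\le r\le\varrho$.

\subsection{Function spaces for the Schr\"odinger component}

Enumerate all the Brownian motions as $(\beta_k)$. For $0\le b\le1$, let
$\cS^{s,b}$ consist of the adapted processes $u\in C([0,\tau];H^s)$ of the form
\begin{equation}\label{ito}
 \dd u=(i\Delta u+F)\dd t+\sum_kG_k\dd\beta_k
\end{equation}
for which the random quantity
\[
 \|u\|_{\cS^{s,b}}=\|u\|_{L^\infty H^s}+\|u\|_{L^2H^s_+}
 +\|F\|_{L^2H^{s-1+b}}+\|G\|_{L^2\ell^2H^s}
\]
is almost surely finite. We write $\cS^s=\cS^{s,0}$. The processes for which
this quantity is square integrable form a Banach space. The norm over $[0,t]$
is continuous and adapted in $t$, and it is subadditive with respect to
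intervals.

For two expressions built from such norms, $A\preceq B$ means
$\E A^2\le C\,\E B^2$ whenever all norms are taken over $[0,\tau]$, for any
stopping time $\tau$ up to which the processes are defined. Qualitative
statements, such as membership in $\cS^s$, follow from these bounds by stopping.
For deterministic functions, where $G=0$, the relation $\preceq$ is $\lesssim$.
In that case all estimates below hold on any interval, from any initial time and
in both time directions. Put
\[
 \cI[F]=\int_0^te^{i(t-t')\Delta}F\dd t',\qquad
 \Psi[G]=\sum_k\int_0^te^{i(t-t')\Delta}G_k\dd\beta_k .
\]
The Strichartz estimates of Keel and Tao \cite{KT} state that, for $d\ge3$,
\begin{equation}\label{KT}
 \|e^{it\Delta}u_0+\cI[F]\|_{L^\infty L^2\cap L^2L^{2^*}}
 \lesssim\|u_0\|_{L^2}+\|F\|_{L^1L^2+L^2L^{2_*}},
\end{equation}
and that the function on the left is continuous in $L^2$.

\begin{lemma}\label{str}
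The process $u=e^{it\Delta}u_0+\cI[F_1+F_2]+\Psi[G]$ satisfies
\[
 \|u\|_{\cS^s}\preceq\|u_0\|_{H^s}+\|F_1\|_{L^2H^s_-}
 +\|F_2\|_{L^1H^s\cap L^2H^s}+\|G\|_{L^2\ell^2H^s}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$ and extend $G$ by zero after $\tau$. In view of \eqref{KT} and
$L^{2_*}\subset H^{-1}$, it remains to bound $\Psi[G]$. The $L^\infty L^2$ bound
is Doob's inequality for $e^{-it\Delta}\Psi[G]$. For the other bound we argue as
in \cite{BM}. The It\^o inequality in $L^p$, $2\le p<\infty$ (see \cite{NVW}),
gives
\[
 \E\|\Psi[G](t)\|_{L^{2^*}}^2\lesssim
 \E\int_0^t\sum_k\|e^{i(t-t')\Delta}G_k(t')\|_{L^{2^*}}^2\dd t'
\]
for frequency-localized $G$. Integrate in $t$, apply \eqref{KT} for each fixed
$t'$ and $k$, and remove the localization.
\end{proof}

\subsection{Function space for the wave component}

We always write $V=\Re Y$. An \emph{$H^l$-wave} is an adapted process $Y$,
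continuous in $H^l$, such that
\begin{equation}\label{wave}
 \dot V=-\D\Im Y .
\end{equation}
Then $\|\dot V\|_{H^{l-1}}\le\|Y\|_{H^l}$. Waves form a real vector space, which
is invariant under $P_{\le K}$ and contains the free waves $e^{it\D}g$. Put
\[
 \cJ[u_1,u_2]=\int_0^te^{i(t-t')\D}\D(u_1\overline{u_2})\dd t',\qquad
 \cT=-i\int_0^te^{i(t-t')\D}\dd W_2 .
\]
By (H), $\cT$ is continuous in $H^{s+1}\subset H^l$. The system \eqref{Z} is
equivalent to its mild form
\begin{equation}\label{mild}
\begin{aligned}
 X&=e^{it\Delta}X_0-\cI[iVX+\mu X]+\Psi[i\phi^{(1)}X],\\
 Y&=e^{it\D}Y_0+\cT+i\cJ[X,X].
\end{aligned}
\end{equation}
Since $|X|^2$ and $W_2$ are real, the right-hand side of the second line
satisfies \eqref{wave} for every $X$.

\section{Control of the nonlinearities}

In this section It\^o's product rule is applied to each dyadic term of a
paraproduct, where all processes have bounded frequency. The resulting
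identities are then summed.

\subsection{Control of the Schr\"odinger nonlinearity}

\begin{lemma}\label{schr}
Assume
\begin{equation}\label{lin}
 l\ge l_0,\qquad -l\le s\le l+1,\qquad (s,l)\ne(l_0+1,l_0).
\end{equation}
If $Y$ is an $H^l$-wave and $u\in\cS^s$, then $\cI[Vu]\in\cS^s$ and
\[
 \|\cI[Vu]\|_{\cS^s}\preceq\|Y\|_{L^\infty H^l}\|u\|_{\cS^s}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{prod},
\begin{equation}\label{Vu}
 \|Vu-\Pi(V,u)\|_{H^s_-}+\|\Pi(V,u)\|_{H^{s-1}}\lesssim\|V\|_{H^l}\|u\|_{H^s_+}.
\end{equation}
This controls $Vu$ in $L^2H^{s-1}$. By Lemma~\ref{str} it also controls
$\cI[Vu-\Pi(V,u)]$. It remains to bound $\cI[\Pi(V,u)]$ in $CH^s\cap L^2H^s_+$.

Let $A=\Delta^{-1}\Pi$; note that $\Pi$ has no frequencies near zero. It\^o's
rule for $e^{-it\Delta}A(V,u)$ gives
\begin{align*}
 i\cI[\Pi(V,u)]={}&e^{it\Delta}A(V,u)(0)-A(V,u)(t)\\
 &+\cI\big[A(\dot V,u)+A(V,i\Delta u+F)\big]+\Psi[A(V,G)] .
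\end{align*}
By Lemma~\ref{prod}(1), $A$ is bounded as a map
\[
 H^l\times H^s\to H^s,\quad H^l\times H^s_+\to H^{s+1}\subset H^s_+,\quad
 H^{l-1}\times H^s_+\to H^s_-,\quad H^l\times H^{s-2}_+\to H^s_- .
\]
The first two bounds control the boundary terms, and the first also controls
$A(V,G)$. The last two control the argument of $\cI$ in $L^2H^s_-$, because
$F\in L^2H^{s-1}\subset L^2H^{s-2}_+$. Now apply Lemma~\ref{str}.
\end{proof}

\subsection{Control of the wave nonlinearity}

\begin{lemma}\label{wav}
Let $0\le b\le1$, $s_1+s_2\ge0$ and
\begin{equation}\label{wcond}
 m\le s_1+s_2-l_0-1,\qquad m\le\min(s_1,s_2)+b,\qquad
 \text{not both with equality}.
\end{equation}
\begin{enumerate}
\item If $u_j\in\cS^{s_j,b}$, then $\cJ[u_1,u_2]$ is continuous in $H^m$ and
\[
 \|\cJ[u_1,u_2]\|_{L^\infty H^m}\preceq
 \|u_1\|_{\cS^{s_1,b}}\|u_2\|_{\cS^{s_2,b}} .
\]
\item Let $u_j\in\cS^{s_j,b}$ on $[0,\tau_n]$ for stopping times
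$\tau_n\uparrow\tau\le\infty$. Almost surely on the event that both norms over
$[0,\tau)$ are finite, $e^{-it\D}\cJ[u_1,u_2]$ converges in $H^m$ as
$t\uparrow\tau$, provided that $m<\min(s_1,s_2)+1$ or that $u_1(t)\to0$ in
$H^{s_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_j$ satisfy \eqref{ito} with coefficients $F_j$ and $G_j$, and put
\[
 \omega(\xi_1,\xi_2)=|\xi_1|^2-|\xi_2|^2+|\xi_1+\xi_2| .
\]
On $\Gamma$, and on its image under $\xi_1\leftrightarrow\xi_2$, we have
$|\omega|\ge\frac12\max(|\xi_1|,|\xi_2|)^2$. Let $B_K(f,g)$ be the bilinear
multiplier whose symbol is $i|\xi_1+\xi_2|/\omega$ times the symbol of
$\Pi_K(f,g)+\Pi_K(g,f)$. Then $\langle\nabla\rangle B_K$ is a sum of two
operators covered by Lemma~\ref{prod}(1). It\^o's rule for
$e^{-it\D}B_K(u_1,\overline{u_2})$ gives
\begin{equation}\label{nf}
 e^{-it\D}\cJ[u_1,u_2]=\Big[e^{-it'\D}B_K(u_1,\overline{u_2})\Big]_0^t
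 +\int_0^te^{-it'\D}D\dd t'-\sum_k\int_0^te^{-it'\D}E_k\dd\beta_k,
\end{equation}
where
\begin{align*}
 D&=\D\cR_K(u_1,\overline{u_2})-B_K(F_1,\overline{u_2})-B_K(u_1,\overline{F_2})
   -\sum_kB_K(G_{1,k},\overline{G_{2,k}}),\\
 E_k&=B_K(G_{1,k},\overline{u_2})+B_K(u_1,\overline{G_{2,k}}).
\end{align*}
By Lemma~\ref{prod} and \eqref{wcond}, the following maps are bounded:
\begin{align*}
 \cR_K&:H^{s_1}_+\times H^{s_2}_+\to H^{m+1},\\
 B_K&:H^{s_1}\times H^{s_2}\to H^m,
   \quad\text{with norm }\lesssim K^{m-1-\min(s_1,s_2)},\\
 B_K&:H^{s_1-1+b}\times H^{s_2}_+\to H^m,\qquad
 B_K:H^{s_1}_+\times H^{s_2-1+b}\to H^m .
\end{align*}
Indeed, the exception in Lemma~\ref{prod}(1) would force equality in both parts
of \eqref{wcond}. By H\"older's inequality in time, we have for each path
\[
 \|D\|_{L^1H^m}+\|E\|_{L^2\ell^2H^m}\lesssim_K
 \|u_1\|_{\cS^{s_1,b}}\|u_2\|_{\cS^{s_2,b}} .
\]
Taking $K=64$ and using Doob's inequality proves (1).

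On the event in (2), both integrals in \eqref{nf} converge as $t\uparrow\tau$,
for every $K$. The first converges absolutely. The second is a continuous local
martingale with finite quadratic variation. The boundary term at time $t$ is
\[
 O\big(K^{m-1-\min(s_1,s_2)}\|u_1(t)\|_{H^{s_1}}\|u_2(t)\|_{H^{s_2}}\big).
\]
Under the first proviso it is uniformly small for large $K$, and under the
second it tends to zero. In both cases Cauchy's criterion is satisfied.
\end{proof}

The lemma applies with $(s_1,s_2,m,b)=(s_0,s_0,l_0,0)$, and also with
$(s_0\pm\frac14,s_0\mp\frac14,l_0,0)$. For low frequencies we use instead the
following consequence of Bernstein's inequality:
\begin{equation}\label{low}
 \|\cJ[P_{\le N}u_1,P_{\le N}u_2]\|_{L^\infty H^{l_0}}
 \le C_N\int\|u_1\|_{L^2}\|u_2\|_{L^2}\dd t .
\end{equation}

\section{The Schr\"odinger flow with a wave potential}

We now regard $Y$ as given and study the linear equations
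\begin{align}
 \partial_tu&=i\Delta u-iVu+f,\label{det}\\
 \dd u&=(i\Delta u-iVu-\mu u)\dd t+u\dd W_1 .\label{sto}
\end{align}

\subsection{Strichartz estimates}

The splitting of the potential in the next proposition follows
\cite{BGHN,CHN}.

\begin{proposition}\label{linear}
Assume \eqref{lin}. There is $\eps_0=\eps_0(d,s,l)>0$ with the following
property. Let $Y=Y^\sharp+Y^\flat$, where $Y^\sharp$ is an $H^l$-wave and
\[
 \|Y^\sharp\|_{L^\infty H^l}\le\eps_0,\qquad
 \|Y^\flat(t)\|_{W^{|s|+1,d}}\le\gamma(t)
 \quad\text{for some deterministic }\gamma\in L^2(\R_+).
\]
\begin{enumerate}
\item If $Y$ is deterministic, then \eqref{det} has a unique solution in
$\cS^s$ with given value $u_0\in H^s$ at any given time, and
$\|u\|_{\cS^s}\le C(\|u_0\|_{H^s}+\|f\|_{L^2H^s_-})$. The constant depends only
on $d,s,l$ and $\|\gamma\|_{L^2}$, and the time interval may be unbounded.
\item If $0\le s\le\varrho$ and $\tau$ is a bounded stopping time, then
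\eqref{sto} has a unique solution in $\cS^s$ on $[0,\tau]$ with
$u(0)=u_0\in H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Duhamel formula on a deterministic interval $I$, intersected with
$[0,\tau]$ in case (2). By Lemmas \ref{str} and \ref{schr} and by
\eqref{smooth}, its linear part has norm at most
$C(\eps_0+\|\gamma\|_{L^2(I)})$ on $\cS^s$ in case (1). In case (2) we use the
norm $(\E\|u\|_{\cS^s}^2)^{1/2}$, and for $|I|\le1$ the terms with $\mu$ and
$W_1$ add $C'|I|^{1/2}$.

Choose $\eps_0$ with $C\eps_0\le\frac14$, and divide time into finitely many
intervals on which the norm is at most $\frac12$. In case (1) their number is
$O(1+\|\gamma\|_{L^2}^2)$. The contraction principle applies on each interval in
turn. Uniqueness without a moment condition follows by stopping.
\end{proof}

Call a deterministic $H^l$-wave on $I=[0,T]$ or $I=[0,\infty)$ \emph{regular} if
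either $I$ is bounded or $e^{-it\D}Y(t)$ converges in $H^l$ as $t\to\infty$. In
both cases $\{e^{-it\D}Y(t):t\in I\}$ is precompact, so
\begin{equation}\label{tails}
 \|P_{>K}Y\|_{L^\infty(I;H^l)}\to0\qquad\text{as }K\to\infty .
\end{equation}
If $\hat g\in C_c^\infty(\R^d\setminus\{0\})$, stationary phase gives the decay
rate $\langle t\rangle^{-(d-1)/2}$ for $e^{it\D}g$ and its derivatives in
$L^\infty$. Since $d\ge4$, interpolation with $L^2$ yields, for every $n$,
\begin{equation}\label{decay}
 \|e^{it\D}g\|_{W^{n,d}}\lesssim_{g,n}\langle t\rangle^{-3/4}\in L^2(\R_+).
\end{equation}

\begin{corollary}\label{cor}
Assume \eqref{lin}.
\begin{enumerate}
\item The conclusion of Proposition~\ref{linear}(1) holds for every regular
$H^l$-wave $Y$. The constant depends on $Y$, and is uniform over the waves
$P_{\le n}Y$.
\item The conclusion of Proposition~\ref{linear}(2) holds for every $H^l$-wave
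on $[0,\tau]$.
\end{enumerate}
For $s\ge0$, both solutions are unique in $CL^2\cap L^2L^{2^*}$.
\end{corollary}

\begin{proof}
(1) On a bounded interval take $Y^\flat=P_{\le K}Y$ with $K$ large, using
\eqref{tails}. On $[T,\infty)$ with $T$ large take $Y^\flat=e^{it\D}g$, where $g$
is as in \eqref{decay} and close to $\lim_{t\to\infty} e^{-it\D}Y(t)$. Applying
$P_{\le n}$ to these decompositions gives the uniformity.

(2) Stop when $\|P_{>K}Y\|_{H^l}\ge\eps_0$ or $\|Y\|_{H^l}\ge K$, and take
$Y^\flat=P_{\le K}Y$. By \eqref{tails}, almost every path is not stopped before
$\tau$ once $K$ is large. The solutions for different $K$ are consistent by
uniqueness.

Finally, $H^l\subset L^{d/2}$. So a solution in $CL^2\cap L^2L^{2^*}$ has
$Vu\in L^2L^{2_*}\subset L^2H^{-1}$ and belongs to $\cS^0$, where uniqueness
holds.
\end{proof}

Let $U(t,t')$ be the propagator of \eqref{det} with $f=0$. If $u\in\cS^0$ solves
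\eqref{sto} and $\psi=U(t,0)g$ with $g\in L^2$, then
\begin{equation}\label{pair}
 \dd\langle u,\psi\rangle=\langle-\mu u\dd t+u\dd W_1,\psi\rangle .
\end{equation}
To see this, apply It\^o's rule to $\langle P_{\le n}u,P_{\le n}\psi\rangle$. The
Laplacians cancel. The potential terms cancel as $n\to\infty$, because
$V\in L^\infty L^{d/2}$ is real and $u,\psi\in L^2L^{2^*}$. The same computation
without noise shows that $U(t,t')$ is unitary on $L^2$.

\subsection{Improved regularity for the propagator}

The next result is deterministic. It is needed only for $s\ge l+1$.

\begin{proposition}\label{high}
Let $l\ge l_0$. Let $\delta=0$ if $l>l_0$, and $0<\delta<\frac14$ if $l=l_0$.
Suppose that the regular $H^l$-wave $Y$ on $I$ can be written as
$Y=Y^{(1)}+Y^{(2)}$, where
\[
 q:=(\partial_t-i\D)Y^{(1)}\in L^1H^{l-\delta},\qquad
 Y^{(2)}\in C H^{l+2}\cap L^\infty H^{l+2}.
\]
Then for $0\le s\le l+2-2\delta$ the operators $U(t,t')$, $t,t'\in I$, are
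uniformly bounded on $H^s$, and
\begin{equation}\label{tight}
 \lim_{N\to\infty}\ \sup_{t\in I}\|P_{>N}U(t,0)u_0\|_{H^s}=0
 \qquad\text{for every }u_0\in H^s .
\end{equation}
In particular, $t\mapsto U(t,0)u_0$ is continuous in $H^s$.
\end{proposition}

\begin{proof}
Put $\sigma=l-2\delta$ and $r=l+1-\delta$. By interpolation and density it
suffices to treat $s=\sigma+2$.

We replace $Y$ by $P_{\le n}Y$ and prove both assertions uniformly in $n$. This
is enough, because Corollary~\ref{cor}(1) with $s=0$ and \eqref{tails} show that
the corresponding propagators converge strongly on $L^2$. We drop $n$ from the
notation. The potential is now smooth in $x$, which justifies the computations
below. Corollary~\ref{cor}(1) is available at the regularities $r$, $l+\frac12$
and $-\sigma$. By duality, $U$ is also uniformly bounded on $H^\sigma$.

\smallskip\noindent\emph{Step 1: Differentiation in time.}
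Let $u(t)=U(t,t')u_0$ and $w=i\partial_tu=(-\Delta+V)u$. Then
$\|u\|_{\cS^r}\lesssim\|u_0\|_{H^r}$ and
$\partial_tw=i\Delta w-iVw+\dot Vu$. For dyadic $K$ put
$Y'=P_{>K}Y^{(1)}$, $Y''=Y-Y'$ and
\[
 \eps_K=\|Y'(0)\|_{H^l}+\|P_{>K}q\|_{L^1H^{l-\delta}}+\|P_{>K}Y\|_{L^\infty H^l}.
\]
Then $\eps_K\to0$ as $K\to\infty$, uniformly in $n$. By \eqref{wave},
\[
 w(t)=U(t,t')w(t')-w'(t)-w''(t),\qquad
 w'(t)=\int_{t'}^tU(t,\theta)\big[(\D\Im Y')u\big](\theta)\dd\theta,
\]
and $w''$ is defined in the same way with $Y''$. We have
$\|Y''\|_{L^\infty H^{l+2}}\le C_K$, and multiplication maps
$H^{l+1}\times H^r_+$ to $H_-^{l+1/2}$. Hence Corollary~\ref{cor}(1) gives
\begin{equation}\label{w2}
 \|w''(t)\|_{H^{l+1/2}}\le C_K\|u_0\|_{H^r}.
\end{equation}

\smallskip\noindent\emph{Step 2: Duality.}
For a Schwartz function $\psi_0$ let $\psi(\theta)=U(\theta,t)\psi_0$. Then
$\|\psi\|_{\cS^{-\sigma}}\lesssim\|\psi_0\|_{H^{-\sigma}}$, and
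\[
 \langle w'(t),\psi_0\rangle
 =\int_{t'}^t\langle\D(u\overline\psi),\Im Y'\rangle\dd\theta .
\]
Write $\Im Y'=(Y'-\overline{Y'})/2i$. It suffices to bound
$\int\langle\D(u\overline\psi),Y'\rangle\dd\theta$ and the same integral with $u$
and $\psi$ exchanged. Let $J=\cJ[u,\psi]$, with initial time $t'$. Integration
by parts gives
\[
 \int_{t'}^t\langle\D(u\overline\psi),Y'\rangle\dd\theta
 =\langle J(t),Y'(t)\rangle-\int_{t'}^t\langle J,P_{>K}q\rangle\dd\theta .
\]
Since $\|Y'\|_{L^\infty H^{l-\delta}}\le\eps_K$, this is
$O(\eps_K\|J\|_{L^\infty H^{\delta-l}})$.

We apply Lemma~\ref{wav}(1) with $(s_1,s_2,m,b)=(r,-\sigma,\delta-l,0)$. Here
$s_1+s_2=1+\delta$, and the two conditions in \eqref{wcond} read $l\ge l_0$ and
$\delta\ge0$. By the choice of $\delta$, one of them is strict. Thus
$\|J\|_{L^\infty H^{\delta-l}}\lesssim\|u_0\|_{H^r}\|\psi_0\|_{H^{-\sigma}}$. The
same holds for $\cJ[\psi,u]$, and we conclude that
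\begin{equation}\label{w1}
 \|w'(t)\|_{H^\sigma}\le C\eps_K\|u_0\|_{H^r}.
\end{equation}

\smallskip\noindent\emph{Step 3: Elliptic regularity.}
By Lemma~\ref{prod} and the choice of $\delta$, multiplication maps
$H^l\times H^{\sigma+2}$ to $H^\sigma$. In particular
$\|w(t')\|_{H^\sigma}\lesssim\|u_0\|_{H^{\sigma+2}}$. Write
\[
 (1-\Delta)u=w-(P_{>K}V)u+(1-P_{\le K}V)u .
\]
Since $r\ge\sigma+\frac12$, it follows from \eqref{w2} and \eqref{w1} that
\begin{equation}\label{ell}
\begin{gathered}
 (1-\Delta)u(t)=U(t,t')w(t')+e_K(t)+g_K(t),\\
 \|e_K(t)\|_{H^\sigma}\le C\eps_K\big(\|u_0\|_{H^r}+\|u(t)\|_{H^{\sigma+2}}\big),
 \qquad \|g_K(t)\|_{H^{\sigma+1/2}}\le C_K\|u_0\|_{H^r}.
\end{gathered}
\end{equation}
Choosing $K$ with $C\eps_K\le\frac12$ gives
$\|u(t)\|_{H^{\sigma+2}}\lesssim\|u_0\|_{H^{\sigma+2}}$.

Now fix $u_0$, take $t'=0$, and split $w(0)$ at frequency $K$. Since $U$ is
bounded on $H^\sigma$ and on $H^{l+1/2}$, \eqref{ell} yields
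\[
 \sup_t\|P_{>N}u(t)\|_{H^{\sigma+2}}
 \lesssim\|P_{>K}w(0)\|_{H^\sigma}+\eps_K+C_KN^{-1/2}.
\]
As $n\to\infty$, $w(0)$ converges in $H^\sigma$. So the first term on the right
tends to zero as $K\to\infty$, uniformly in $n$. This proves \eqref{tight}.
Continuity in $H^s$ follows from \eqref{tight} and continuity in $L^2$.
\end{proof}

To check the hypothesis on $q$ we shall use that, for $r=l+1-\delta$,
\begin{equation}\label{force}
 \|\D|u|^2\|_{L^1H^{l-\delta}}\lesssim\|u\|_{L^2H^r_+}^2 .
\end{equation}
This follows from Lemma~\ref{prod}, since $r\ge l_0$.

\section{LWP and blow-up alternative}

We prove Theorem~\ref{thmA}. The first two subsections take place at the
regularity $(s_0,l_0)$. If $(X,Y)$ is a solution with $X\in L^2L^{2^*}$, then
$Y$ is a wave and Corollary~\ref{cor}(2) shows that $X\in\cS^{s_0}$. It is
therefore enough to prove uniqueness in that class.

\subsection{Local well-posedness}\label{s:lwp}

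In this subsection we allow $\mathcal F_0$-measurable data in
$H^{s_0}\times H^{l_0}$. Given $R\ge1$, we choose below constants $\Lambda\ge1$
and $\eta\in(0,1]$ depending on $R$. After partitioning $\Omega$ into countably
many $\mathcal F_0$-sets, we may assume that for some deterministic $R$ and $K$
\[
 \|X_0\|_{H^{s_0}}+\|Y_0\|_{H^{l_0}}\le R,\qquad
 \|P_{>K}X_0\|_{H^{s_0}}+\|P_{>K}Y_0\|_{H^{l_0}}\le\eta .
\]
For a pair $Z=(X,Y)$, with $X\in\cS^{s_0}$ and $Y$ an $H^{l_0}$-wave, put
\[
 |Z|_t=\|X\|_{\cS^{s_0}([0,t])}+\Lambda\|Y\|_{L^\infty(0,t;H^{l_0})} .
\]
Let $\Phi(Z)=(\Phi_1(Z),\Phi_2(Z))$ be the right-hand side of \eqref{mild}. By
Lemmas \ref{str}, \ref{schr} and \ref{wav}, it is again such a pair. Let
$Z^0=(X^0,Y^0)=(e^{it\Delta}X_0,e^{it\D}Y_0)$.

\smallskip\noindent$\bullet$ \textbf{Contraction.}
We claim that $\Lambda$, $\eta$ and a deterministic $T\in(0,1]$ can be chosen so
that
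\begin{equation}\label{contr}
 \big\||\Phi(Z)-\Phi(Z')|_\tau\big\|_{L^2(\Omega)}
 \le\tfrac12\big\||Z-Z'|_\tau\big\|_{L^2(\Omega)}
\end{equation}
whenever $\tau\le T$ is a stopping time and
$|Z-Z^0|_\tau,\,|Z'-Z^0|_\tau\le\eta$.

Write $(\tilde X,\tilde Y)=Z-Z'$, so that $VX-V'X'=V\tilde X+\tilde VX'$. The
wave $Y-P_{\le K}Y^0$ has norm at most $2\eta$. Lemmas \ref{str} and \ref{schr}
and \eqref{smooth} therefore give
\[
 \|\Phi_1(Z)-\Phi_1(Z')\|_{\cS^{s_0}}\preceq
 (\eta+C_KRT^{1/2})\|\tilde X\|_{\cS^{s_0}}+R\|\tilde Y\|_{L^\infty H^{l_0}} .
\]
Next, $\cJ[X,X]-\cJ[X',X']=\cJ[\tilde X,X]+\cJ[X',\tilde X]$. Both $X$ and $X'$
differ from $P_{\le K}X^0$ by $O(\eta)$ in $\cS^{s_0}$, and Lemma~\ref{wav}
applies to these differences. In the terms containing $P_{\le K}X^0$, split
$\tilde X$ at a frequency $N\gg K$. For $P_{\le N}\tilde X$ use \eqref{low}. For
$P_{>N}\tilde X$ use Lemma~\ref{wav}, placing $P_{\le K}X^0$ in
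$\cS^{s_0+1/4}$ and $P_{>N}\tilde X$ in $\cS^{s_0-1/4}$. The result is
\[
 \|\Phi_2(Z)-\Phi_2(Z')\|_{L^\infty H^{l_0}}\preceq
 \big(\eta+R(K/N)^{1/4}+C_NRT\big)\|\tilde X\|_{\cS^{s_0}} .
\]
The implicit constants do not depend on $R,\eta,K,N,T$. Choose $\Lambda$ to be a
large multiple of $R$, and then $\eta\ll\Lambda^{-1}$. Once $K$ is fixed, choose
$N$ large and finally $T$ small. This proves \eqref{contr}.

\smallskip\noindent$\bullet$ \textbf{Existence.}
We stop the Picard iterates, in the spirit of \cite{GZ}. Define
$Z^{n+1}=\Phi(Z^n)$ on $[0,T]$ and
\[
 \tau_n=T\wedge\inf\big\{t:\max_{j\le n}|Z^j-Z^0|_t\ge\eta\big\},\qquad
 \Sigma(t)=\sum_{n\ge0}|Z^{n+1}-Z^n|_{t\wedge\tau_n}.
\]
The $\tau_n$ decrease, so \eqref{contr} gives
\[
 \big\||Z^{n+1}-Z^n|_{\tau_n}\big\|_{L^2(\Omega)}
 \le2^{-n}\big\||Z^1-Z^0|_T\big\|_{L^2(\Omega)}<\infty .
\]
Hence $\Sigma(T)<\infty$ almost surely. Each term of $\Sigma$ is continuous and
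vanishes at $t=0$, so $\Sigma(t)\to0$ as $t\to0$ by dominated convergence. If
$t\le T$ and $\Sigma(t)<\eta$, induction on $n$ shows that $\tau_n\ge t$ for all
$n$. Thus the stopping time $\tau=\inf_n\tau_n$ is almost surely positive. On
$[0,\tau]$ the iterates converge to a fixed point of $\Phi$.

\smallskip\noindent$\bullet$ \textbf{Uniqueness and restarting.}
Two solutions with the same data stay within distance $\eta$ of $Z^0$ up to a
positive stopping time. By \eqref{contr} they agree up to that time.

All of the above applies after shifting the filtration and the Brownian motions
by a bounded stopping time. Restarting at the first time at which two solutions
differ proves uniqueness on their whole common interval. Restarting at $\tau$
shows that a solution on $[0,\tau]$ extends strictly beyond $\tau$.

\subsection{Maximal existence time and blow-up alternative}

Call a bounded stopping time $\tau$ \emph{admissible} if there is a solution on
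$[0,\tau]$ with $X\in\cS^{s_0}$. By uniqueness, the maximum of two admissible
times is admissible. Their essential supremum $\tau^*$ is therefore the limit of
an increasing sequence of admissible times, and we obtain a solution on
$[0,\tau^*)$. By restarting, every admissible time is almost surely smaller than
$\tau^*$.

For large $R\in\mathbb N$ put
\[
 \tau_R=\tau^*\wedge R\wedge\inf\big\{t<\tau^*:
 \|X(t)\|_{H^{s_0}}+\|Y(t)\|_{H^{l_0}}+\|X\|_{L^2(0,t;H^{s_0}_+)}\ge R\big\}.
\]
The coefficients of $X$ in \eqref{ito} are $F=-iVX-\mu X$ and
$G=i\phi^{(1)}X$. So \eqref{Vu} and (H) show that the $\cS^{s_0}$ norm of $X$ over
$[0,\tau_R)$ is finite. By \eqref{mild} and Lemma~\ref{wav}(2), $Y$ extends to an
$H^{l_0}$-wave on $[0,\tau_R]$. By Corollary~\ref{cor}(2), $X$ extends to
$[0,\tau_R]$ as well.

Hence $\tau_R$ is admissible, and $\tau_R<\tau^*$ almost surely. On
$\{\tau^*<\infty\}$ the quantity in the definition of $\tau_R$ thus reaches every
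large level $R$ before time $\tau^*$. This is the blow-up alternative.

\subsection{Persistence of regularity}\label{s:pers}

The wave regularity will be raised in steps of $\frac12$. The following lemma
checks the exponents.

\begin{lemma}\label{step}
Assume \eqref{range} and $l_0\le l'<l$. Put $s'=\min(s,l'+\frac34)$ and
$l''=\min(l,l'+\frac12)$. Then $(s',l')$ satisfies \eqref{lin}. Moreover, for
some $b\in[0,1]$, the exponents $(s_1,s_2,m)=(s',s',l'')$ satisfy \eqref{wcond},
and
\begin{equation}\label{Vub}
 \|Vu\|_{H^{s'-1+b}}\lesssim\|V\|_{H^{l'}}\|u\|_{H^{s'}_+}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. The inequality $l''\le2s'-l_0-1$ follows from
\eqref{range} if $s'=s$, and from $l'\ge l_0$ otherwise. If $s'>l''$, take $b=0$
and use \eqref{Vu}.

If $s'\le l''$, then $s'=s\le l\le2s-l_0-1$, so $s\ge l_0+1$. Take
$b=\min(1,l''-s+\frac14)$. If $b<1$, then $l''<s+b$. If $b=1$, then
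$l''\le l\le s+b$, and equality in both parts of \eqref{wcond} would mean
$(s,l)=(\frac d2,\frac d2+1)$, which is excluded. Finally,
$\sigma=s-1+b=\min(s,l''-\frac34)$ satisfies $\sigma\le s$ and
$\sigma<l'\le l'+s-l_0-1$. So \eqref{Vub} follows from Lemma~\ref{prod}.
\end{proof}

Let $(X_0,Y_0)\in H^s\times H^l$ and let $\tau$ be admissible. We show that
$(X,Y)\in C([0,\tau];H^s\times H^l)$.

\smallskip\noindent$\bullet$ \textbf{The wave component.}
Suppose that $Y$ is continuous in $H^{l'}$, where $l_0\le l'<l$.
Corollary~\ref{cor}(2) gives $X\in\cS^{s'}$, and \eqref{Vub} improves this to
$X\in\cS^{s',b}$. By \eqref{mild} and Lemma~\ref{wav}(1), $Y$ is continuous in
$H^{l''}$. Starting from $l'=l_0$, we reach $Y\in C([0,\tau];H^l)$ in finitely
many steps.

\smallskip\noindent$\bullet$ \textbf{The Schr\"odinger component.}
If $s<l+1$, Corollary~\ref{cor}(2) gives $X\in\cS^s$, and we are done.

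Let $s\ge l+1$. Choose $\delta$ as in Proposition~\ref{high} with
$s\le l+2-2\delta$. This is possible because $(s,l)\ne(l_0+2,l_0)$. By
Corollary~\ref{cor}(2), $X\in\cS^{l+1-\delta}$. In view of \eqref{force},
Proposition~\ref{high} applies to almost every path, with
$Y^{(2)}=\cT\in CH^{s+1}\subset CH^{l+2}$ and $q=i\D|X|^2$.

The unitary operators $U(t,0)$ and $U(0,t)=U(t,0)^*$ are adapted, by
Corollary~\ref{cor}(2) without noise. By \eqref{pair}, the process
$\xi=U(0,t)X$ solves the linear It\^o equation
\begin{equation}\label{xi}
 \dd\xi=-U(0,t)\mu U(t,0)\xi\dd t
 +\sum_kU(0,t)i\phi_k^{(1)}U(t,0)\xi\dd\beta_k^{(1)},\qquad\xi(0)=X_0,
\end{equation}
in $L^2$. The process
\[
 t\mapsto\sup_{t'\le t}\big(\|U(t',0)\|_{H^s\to H^s}+\|U(0,t')\|_{H^s\to H^s}\big)
\]
is adapted and finite. It is left-continuous, because the norms are lower
semicontinuous in $t'$. Stopping when it exceeds a given level and using (H), we
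see that \eqref{xi} has bounded linear coefficients on $H^s$, as it has on
$L^2$. It therefore has a unique continuous solution in each of these spaces,
and the two solutions coincide. Thus $\xi$ is continuous in $H^s$. By
Proposition~\ref{high}, so is $X=U(t,0)\xi$. This completes the proof of
Theorem~\ref{thmA}. \qed

\section{Noise-regularization on scattering}

We prove Theorem~\ref{thmB}. Constant coefficients satisfy (H), so
Theorem~\ref{thmA} provides the solution on $[0,\tau^*)$. By It\^o's formula,
\begin{equation}\label{zsys}
 \partial_tz=i\Delta z-iVz,\qquad Y=e^{it\D}Y_0+\rho,\qquad \rho=i\cJ[hz,z],
\end{equation}
where
\[
 h(t)=|e^{W_1(t)-\hat\mu t}|^2
 =\exp\Big(-2\sum_kc_k\beta_k^{(1)}(t)-2\|\mathbf c\|^2t\Big),\qquad
 \dd h=-2h\sum_kc_k\dd\beta_k^{(1)} .
\]

\subsection{The geometric Brownian motion}

The quadratic variation of $h$ is
$\langle h\rangle_t=4\|\mathbf c\|^2\int_0^th^2\dd t'$. Put
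\[
 Q(t)=\sup_{t'\le t}h(t')+\langle h\rangle_t^{1/2}
 +\|\mathbf c\|^2\int_0^th\dd t' .
\]
We have $h(t)=\tilde h(\|\mathbf c\|^2t)$, where
$\tilde h(t)=e^{-2\tilde\beta(t)-2t}$ and $\tilde\beta$ is a standard Brownian
motion. Almost surely $\tilde h$ decays exponentially. Hence $h(t)\to0$,
$Q(\infty)<\infty$, and the law of $Q(\infty)$ does not depend on the noise
coefficients.

If $u$ satisfies \eqref{ito} with $G=0$, then
$\dd(hu)=(i\Delta(hu)+hF)\dd t+u\dd h$. Therefore, for each path and all $r$
and $b$,
\begin{equation}\label{hu}
 \|hu\|_{\cS^{r,b}([0,t])}\le Q(t)\,\|u\|_{\cS^{r,b}([0,t])} .
\end{equation}

\subsection{Global existence}

Let $\eps_0$ be small enough for Proposition~\ref{linear} at both $(s_0,l_0)$
and $(s_0+\frac14,l_0)$. Fix $g$ as in \eqref{decay} with
$\|Y_0-g\|_{H^{l_0}}\le\eps_0/2$. For $A>1$ let
\[
 \tau=\tau^*\wedge\inf\{t<\tau^*:\|\rho(t)\|_{H^{l_0}}\ge\eps_0/2\}
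 \wedge\inf\{t:Q(t)\ge A\}.
\]
On $[0,\tau)$, Proposition~\ref{linear}(1) applies to each path with
$Y^\flat=e^{it\D}g$. Its constant depends only on $d$ and $g$. Apply it to
$P_{>K}X_0$ in $H^{s_0}$ and to $P_{\le K}X_0$ in $H^{s_0+1/4}$. This gives
\[
 \|P_{>N}z\|_{\cS^{s_0}}\lesssim
 \|P_{>K}X_0\|_{H^{s_0}}+(K/N)^{1/4}\|X_0\|_{H^{s_0}} .
\]
Taking $K\sim N^{1/2}$, we find deterministic numbers $M$ and $\eta_N\to0$,
independent of $A$ and of the noise, such that
\begin{equation}\label{zb}
 \|z\|_{\cS^{s_0}([0,\tau))}\le M,\qquad
 \|P_{>N}z\|_{\cS^{s_0}([0,\tau))}\le\eta_N .
\end{equation}
Now decompose
\[
 \cJ[hz,z]=\cJ[hP_{>N}z,z]+\cJ[hP_{\le N}z,P_{>N}z]+\cJ[hP_{\le N}z,P_{\le N}z].
\]
For the first two terms use Lemma~\ref{wav}(1) and \eqref{hu}. For the last use
\eqref{low} and $\int_0^\tau h\dd t\le A\|\mathbf c\|^{-2}$. We obtain
\[
 \Big\|\sup_{t<\tau}\|\rho(t)\|_{H^{l_0}}\Big\|_{L^2(\Omega)}
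 \le CAM\eta_N+C_NAM^2\|\mathbf c\|^{-2}.
\]
Letting first $\|\mathbf c\|\to\infty$ and then $N\to\infty$ shows that the
left-hand side tends to zero as $\|\mathbf c\|\to\infty$. By Chebyshev's
inequality, the event
\[
 \Omega_A=\Big\{Q(\infty)<A,\ \ \sup_{t<\tau}\|\rho(t)\|_{H^{l_0}}<\eps_0/2\Big\}
\]
satisfies
\begin{equation}\label{prob}
 \liminf_{\|\mathbf c\|\to\infty}\PP(\Omega_A)\ge\PP(Q(\infty)<A).
\end{equation}
On $\Omega_A$ we have $\tau=\tau^*$, by continuity of $\rho$. There $Y$ is
bounded in $H^{l_0}$, and $X$ is $z$ times a function of $t$ bounded by
$A^{1/2}$. So \eqref{zb} rules out both parts of the blow-up alternative, and
$\tau^*=\infty$ almost surely on $\Omega_A$.

\subsection{Scattering}

The following statements hold almost surely on $\Omega_A$, with norms taken over
$[0,\infty)$.

By \eqref{hu}, \eqref{zb} and Lemma~\ref{wav}(2), $Y$ is a regular
$H^{l_0}$-wave. Suppose that it is a regular $H^{l'}$-wave for some
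$l_0\le l'<l$, and let $s',l'',b$ be as in Lemma~\ref{step}.
Corollary~\ref{cor}(1), \eqref{Vub} and \eqref{hu} show that $z$ and $hz$ have
finite $\cS^{s',b}$ norms. (The same argument on compact subintervals of
$[0,\tau^*)$ shows that these processes are locally in $\cS^{s',b}$ on all of
$\Omega$, as Lemma~\ref{wav}(2) requires.) Since $h(t)\to0$, we also have
$hz\to0$ in $H^{s'}$. By Lemma~\ref{wav}(2), $Y$ is a regular $H^{l''}$-wave.
After finitely many steps we conclude that $e^{-it\D}Y(t)$ converges in $H^l$.

Next, $Vz\in L^2L^{2_*}$, so $e^{-it\Delta}z(t)$ converges in $L^2$ by
\eqref{KT}. It converges in $H^s$ as soon as $z=U(t,0)X_0$ satisfies
\eqref{tight}. If $s<l+1$, Corollary~\ref{cor}(1) bounds $U$ on $H^r$ for
$s\le r<l+1$, and \eqref{tight} follows by density. If $s\ge l+1$, choose
$\delta$ as in Subsection~\ref{s:pers}. Then $z\in\cS^{l+1-\delta}$ by
Corollary~\ref{cor}(1), so $q=ih\D|z|^2\in L^1H^{l-\delta}$ by \eqref{force}.
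Proposition~\ref{high} with $Y^{(2)}=0$ now gives \eqref{tight}.

Thus $(X,Y)$ scatters almost surely on $\Omega_A$. Letting $A\to\infty$ in
\eqref{prob} proves Theorem~\ref{thmB}. \qed

\end{document}
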